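\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\sla}[1]{#1\!\!\!/}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}

\title{Next-to-Next-to-Leading Corrections to\\
the Renormalization Group Flow of the\\
SUSY $CP^{N-1}$ Model in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\beta$-function for the coupling constant of the three-dimensional
supersymmetric $CP^{N-1}$ model is known to be exact at leading order in $1/N$.
We calculate the first unprotected exponent of the supersymmetric flow, the slope
$\omega$ for the least irrelevant coupling, through order $1/N^2$ and at arbitrary
Chern-Simons level. At level zero,
$\omega=1+16/(\pi^2N)-64(72-5\pi^2)/(3\pi^4N^2)$.
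The same exponent fixes the leading non-analytic term in the $\beta$-function of a
physical running coupling.
\end{abstract}

\section{Introduction}

The $\mathcal N=2$ supersymmetric $CP^{N-1}$ model \cite{Witten} is defined in three
dimensions by an ultraviolet (UV) fixed point, which is accessible in the $1/N$
expansion. Ciuchini and Gracey showed that the slope of the $\beta$-function at this
point has no $1/N$ correction, with or without an $\mathcal N=2$ Chern-Simons term
\cite{CG}. Inami, Saito and Yamamoto found with a momentum cutoff that the whole
function
\begin{equation}
\beta(\tilde g)=\tilde g\left(1-\frac{\tilde g}{2\pi}\right)
\label{betag}
\end{equation}
of the dimensionless coupling $\tilde g$ is unchanged at next-to-leading order
\cite{ISY} (see also \cite{HIT}). They asked whether this continues to all orders,
and Higashijima and Nishinaka showed that it does \cite{HN}.

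Equation (\ref{betag}) describes a single, protected direction of the flow: $1/g$
couples to the multiplet of a conserved current \cite{AHISS}. The $N$ dependence of
the flow first appears in the next direction, the kinetic term of the gauge
multiplet. Its eigenvalue is the correction-to-scaling exponent $\omega=1+\gamma$,
where $2+\gamma$ is the dimension of the square of the gauge multiplet scalar.
Operators of this kind have been studied at order $1/N$ in this and related models
\cite{CG,BK}, and at two loops for large Chern-Simons level \cite{AGK}. At order
$1/N^2$ the electron mass exponent of $\mathcal N=1$ QED is available \cite{MT}, but
we know of no calculation of $\omega$ for the present model.

In this letter we obtain $\omega$ through order $1/N^2$, in closed form, for every
ratio of the Chern-Simons level to $N$. The result is given by (\ref{gamma1}) and
(\ref{gamma2}), and it is the latter that we claim as new. The method combines two old
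ideas. Dimensions are read from the cutoff dependence of the large-$N$ theory
\cite{Ma}, and the infrared (IR) region is modified at will, since counterterms are
local \cite{Vlad}. Supersymmetry then leaves only integrals that can be done by hand.
We test the answer against the two-loop $\beta$-function of \cite{AGK} and against
localization \cite{Jafferis,CDFKS}.

\section{The Model and Its Fixed Point}

In the Wess-Zumino gauge the Euclidean Lagrangian is
\begin{align}
\mathcal L={}&|\nabla_\mu n|^2+(\sigma^2+D)\bar nn
+\bar\psi(\gamma_\mu\nabla_\mu+\sigma)\psi+\bar n\bar\lambda\psi+\bar\psi\lambda n
-\frac{N}{2g}D \nonumber\\
&-Nc\left(\sigma D+\frac12\bar\lambda\lambda
+\frac i2\epsilon_{\mu\nu\rho}A_\mu\partial_\nu A_\rho\right).
\label{lag}
\end{align}
The fields $n$ and $\psi$ have $N$ components and unit charge. The sign of
$\epsilon_{\mu\nu\rho}$ is fixed by supersymmetry and will not be needed. The
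Chern-Simons level is $\kappa=2\pi Nc$, and we expand in $1/N$ at fixed
\begin{equation}
\vartheta=8c=\frac{4\kappa}{\pi N},\qquad C=\frac{1-\vartheta^2}{1+\vartheta^2}.
\end{equation}
The model of \cite{ISY,HN} is the case $\vartheta=0$. We discard the power divergence
of the matter loop, which places the fixed point at $1/g=0$. There the field equation
of $D$ is
\begin{equation}
\xi\equiv\bar nn/N-c\sigma=0.
\end{equation}

The fields $\sigma$, $\lambda$, $D$ and the conserved current
$\epsilon_{\mu\nu\rho}\partial_\nu A_\rho$ form the field strength superfield $\Sigma$.
Hence $\sigma$ and $D$ have exactly the dimensions 1 and 2 \cite{AHISS}. At $N=\infty$
the gauge-invariant $SU(N)$ singlet scalars of dimension at most two are
$1$, $\sigma$, $D$, $\sigma^2$, together with $\xi$, $\sigma\xi$, $\xi^2$ and
$\partial\mathcal L/\partial\sigma$. The last four vanish by the field equations, so
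$\sigma^2$ is the only operator in the list that is renormalized. We write its
dimension as $2+\gamma$, with
\begin{equation}
\gamma=\frac{\gamma_1}{N}+\frac{\gamma_2}{N^2}+O(N^{-3}).
\end{equation}
The least irrelevant interaction that respects all the symmetries is therefore the
Maxwell term $\int d^4\theta\,\Sigma^2$, of dimension $4+\gamma$. Its dimensionless
coefficient $f$ obeys
\begin{equation}
\beta_f=\omega f+O(f^2),\qquad \omega=1+\gamma .
\end{equation}

To regularize the model we integrate only over those modes of the gauge multiplet with
$\mu<|k|<\Lambda$. The lower modes are frozen at $\sigma=m$, $D=A_\mu=\lambda=0$. The
multiplet is Abelian, so this preserves gauge invariance and supersymmetry. We take
from \cite{HN} the renormalizability of the expansion. Its power counting is not
changed by $c$, which does not alter the degree of any propagator. Locality of the
counterterms then gives, for large $\Lambda$,
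\begin{equation}
\Lambda\frac{d}{d\Lambda}\sigma^2=-\gamma\,\sigma^2+\gamma'\xi^2+\gamma''\sigma\xi+\cdots .
\label{rge}
\end{equation}
The dots stand for multiples of $\Lambda^2$, $\Lambda\sigma$, $\Lambda\xi$, $D$ and
$\partial\mathcal L/\partial\sigma$. All coefficients are $O(1/N)$ and independent of
$\mu$ and of the background. In (\ref{rge}), $\xi$ contains only momenta below
$\Lambda$. For $\mu=0$ the integral over $D$ sets it to zero identically, which shows
that the coefficient $\gamma$ is the anomalous dimension. For $\mu>0$ the modes of
$\xi$ below $\mu$ survive, and the term $\gamma'\xi^2$ must be kept at order $1/N^2$.

\section{The Leading Order}

We take $|m|\ll\mu$ and write the propagator of $n$ as
\begin{equation}
\Delta(x)=\frac1{4\pi|x|}+j+\frac{m^2|x|}{8\pi}+\cdots,\qquad
\Delta(q)=\frac1{q^2}+j(2\pi)^3\delta^3(q)-\frac{m^2}{q^4}+\cdots .
\label{delta}
\end{equation}
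That of $\psi$ is $(-i\sla q+m)\Delta(q)$. Three supersymmetric backgrounds have this
form. Two are the massive ones, with $j=-|m|/4\pi$ and either sign of $m$. The third
has $m=0$ and a constant field $n$, whose components are averaged with a Gaussian
weight of variance $j$.

We need all quantities only to second order in $(m,j)$. A quadratic form in two
variables is fixed by its values on three lines. Therefore (\ref{rge}) and the
supersymmetry identities hold to this order for independent $m$ and $j$. We will use
this freedom to set $j=cm$.

Write $\int_q=\int d^3q/(2\pi)^3$. The scalar bubble $B$ is the Fourier transform of
$\Delta(x)^2$, and $T$ is the scalar triangle with external momenta of lengths
$p,k,l$. They are
\begin{align}
B(p)&=\frac1{8p}+\frac{2j}{p^2}+Y(2\pi)^3\delta^3(p),\qquad Y=j^2+\frac{m^2}{16\pi^2},
\label{B}\\
T&=\frac1{8pkl}+j\,\frac{p^2+k^2+l^2}{(pkl)^2}-\frac{m^2H}{16(pkl)^3},
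\label{T}
\end{align}
where $H=2(p^2k^2+k^2l^2+l^2p^2)-p^4-k^4-l^4$. The first and last terms of (\ref{T})
follow from the inversion $q_\mu\to q_\mu/q^2$, which turns triangles into bubbles. In
particular, doubling the line between the legs $k$ and $l$ gives
$(k^2+l^2-p^2)/(16pk^3l^3)$. Since $T\to B(l)/p^2$ as $l\to0$, the triangle also has
the contact term
\begin{equation}
T\supset Y(2\pi)^3\delta^3(l)/p^2
\label{contact}
\end{equation}
and its permutations.

Put $\sigma=m+s$ and $w=D+2ms$, so that $\bar nn$ couples to $w+s^2$ and
$\bar\psi\psi$ to $s$. The matter loops induce the term
$\frac N2B[(p^2+4m^2)s^2-w^2]$. At any order supersymmetry restricts the quadratic
action of the scalars to the form
\begin{equation}
\frac N2\left[\Pi\,(p^2s^2-D^2)-2\Theta\,sD\right].
\label{quad}
\end{equation}
At leading order $\Pi=B$ and $\Theta=2mB+c$. Define $M=\Theta/\Pi$ and
$G=1/[\Pi(p^2+M^2)]$. With a factor $1/N$ omitted, the propagators in the Feynman gauge
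are
\begin{gather}
\vev{ss}=G,\qquad \vev{ws}=(2m-M)G,\qquad \vev{ww}=-(p^2+4mM-4m^2)G,\nonumber\\
\vev{\lambda\bar\lambda}=-2(i\sla p+M)G,\qquad
\vev{A_\mu A_\nu}=\left(\delta_{\mu\nu}\pm M\epsilon_{\mu\nu\rho}p_\rho/p^2\right)G .
\end{gather}

The form (\ref{quad}) is diagonalized by modes with $D=zs$, where $z=ihp$ and
$h=\pm1$. Their propagators are
\begin{equation}
G_z=-\frac1{2zK_z},\qquad K_z=z\Pi+\Theta,\qquad
G=\sum_zG_z,\qquad MG=-\sum_zzG_z .
\label{Gz}
\end{equation}
It is convenient to introduce
\begin{equation}
u=im,\quad \tau=i\vartheta,\quad \zeta=\frac{1+\tau}{1-\tau},\quad
a=\frac1{1-\tau}=\frac{1+\zeta}2,\quad b=4\zeta^2-2\zeta+2 .
\end{equation}
Note that $|\zeta|=1$ and $\re\zeta=C$. For $j=cm$, that is $8j=-\tau u$, we have
$8K_{ip}=(i/a)[1-2\zeta u/p-2(1-\zeta)u^2/p^2]$, and thus
\begin{equation}
G_{ihp}=\frac{4a_h}{p}\left(1+2h\zeta_h\frac up+b_h\frac{u^2}{p^2}+\cdots\right).
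\label{Gexp}
\end{equation}
Here $a_h,\zeta_h,b_h$ denote $a,\zeta,b$ for $h=1$ and their complex conjugates for
$h=-1$.

\section{Next-to-Leading Order Corrections}

Consider first the self-energy of $n$ at momentum $q$. Let $d_1=q^2+m^2$ and
$d_2=(q+k)^2+m^2$. The vertices $s^2\bar nn$ and $A_\mu^2\bar nn$ give $4\int_kG$. The
exchanges of $w$, $A_\mu$ and $\lambda$ give $\int_kG(k)\Delta(q+k)$ times
\[
k^2+4mM-4m^2,\qquad k^2+4m^2-2d_1-2d_2,\qquad 2d_1-2d_2-2k^2-4mM,
\]
respectively. These add up to $-4d_2$, so the self-energy vanishes at each value of
$k$. Consequently $\vev{\bar nn}/N=j+O(N^{-2})$. This is the cancellation found in
\cite{ISY}, here for any $\vartheta$.

Now take the expectation value of (\ref{rge}) and keep the part quadratic in $(m,j)$,
denoted by $\vev{\ }_2$. The operators $D$ and $\partial\mathcal L/\partial\sigma$ have
zero expectation value by supersymmetry, and $1,\sigma,\xi$ have no quadratic part to
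the order needed. Only the modes of $\xi$ below $\mu$ fluctuate, with the correlator
$B/N$. From (\ref{B}) we get
\[
\vev{\sigma\xi}_2=m(j-cm),\qquad \vev{\xi^2}_2=(j-cm)^2+Y/N,
\]
up to $O(N^{-2})$. For $j=cm$ the ratio $Z=\vev{\sigma^2}_2/m^2$ therefore satisfies
\begin{equation}
\frac{dZ}{dL}=-\gamma Z+\frac{\gamma'Y}{Nm^2}+O(N^{-3}),\qquad L=\ln\frac\Lambda\mu .
\label{Zeq}
\end{equation}
On the other hand, in terms of the full propagator,
\begin{equation}
\vev{\sigma^2}=m^2+\frac1{\pi^2N}\int_\mu^\Lambda dp\,p^2\re G_{ip}.
\label{sigma2}
\end{equation}
Inserting (\ref{Gexp}) gives $Z=1-\gamma_1L/N+O(N^{-2})$ with
\begin{equation}
\gamma_1=\frac4{\pi^2}\re(ab)=\frac8{\pi^2}C(1+C)(4C-3)
=\frac{16(1-\vartheta^2)(1-7\vartheta^2)}{\pi^2(1+\vartheta^2)^3}.
\label{gamma1}
\end{equation}
For independent $j$, the coefficient of $j^2$ in $G_z$ is $2/(p^2zK_z^3)$, with $K_z$
taken at $m=j=0$. By (\ref{sigma2}) it determines
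\begin{equation}
\gamma'=\frac{1024}{\pi^2N}\re a^3+O(N^{-2}).
\label{gammap}
\end{equation}

To go further we need the correction $K_z\to K_z+\delta K_z/N$. We write it as
\begin{equation}
\delta K_z=2z\,\Omega_z,\qquad G_z\to G_z-\frac{4p^2}NG_z^2\,\Omega_z .
\label{dG}
\end{equation}
There are two classes of graphs. Class (a) has one matter loop crossed by a line of the
gauge multiplet. Class (b) has two matter triangles joined by two such lines. Tadpoles
are absent because the zero modes are frozen.

\medskip\noindent\emph{Class (a).}
By (\ref{quad}), the $ww$ and $ws$ vertex functions suffice:
\[
\delta\Pi=-\Gamma_{ww},\qquad \delta\Theta=-\Gamma_{ws}-2m\Gamma_{ww}.
\]
Let a prime denote the shift $q\to q+p$, let $T_\pm$ be the triangle with $l=|k\pm p|$,
and let $X=\int_q\Delta(q)\Delta(q+p)\Delta(q+k)\Delta(q+k+p)$. The identity
$d_1+d_2'-d_1'-d_2=2p\cdot k$ gives
\begin{equation}
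X=\frac{T_--T_+}{p\cdot k}.
\label{box}
\end{equation}
Terms with an $\epsilon$ tensor are odd in the component of $q$ normal to $p$ and $k$,
and drop out.

The self-energy insertions in $\Gamma_{ww}$ vanish, as shown above. The exchange of $w$
and $A_\mu$ between the two scalar lines has the numerator
\[
k^2+4mM-4m^2-(2q+k)\cdot(2q+2p+k)=2(p^2+k^2+2mM)-d_1-d_1'-d_2-d_2' .
\]
Two graphs contribute to $\Gamma_{ws}$. In the first, the external $s$ enters at the
vertex $s^2\bar nn$, and the result is $2\int_k\vev{ws}(T_++T_-)$. In the second,
$\lambda$ is exchanged and $s$ is attached to the fermion line. Its numerator is
\begin{multline*}
-2\operatorname{tr}\left[(M-i\sla k)(m-i\sla q)(m-i\sla q-i\sla p)\right]\\
\to-2m(d_1+d_1'-d_2-d_2'+2k^2)-2M(p^2+4m^2-d_1-d_1').
\end{multline*}
Cancelling denominators we find
\begin{align*}
\Gamma_{ww}&=2\int_kG\left[(p^2+k^2+2mM)X-T_+-T_-\right],\\
\Gamma_{ws}&=2\int_kG\left[2m(T_++T_-)-\left(2mk^2+M(p^2+4m^2)\right)X\right],
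\end{align*}
and so $\delta\Theta=2p^2\int_kG(M-2m)X$. With $z_0$ for the external mode and $z_1$
for the internal one, (\ref{Gz}) turns this into
\begin{equation}
\Omega^{(a)}_{z_0}=\int_k\sum_{z_1}G_{z_1}
\left\{\left[z_0^2+z_0z_1+z_1^2+2m(z_0+z_1)\right]X+T_++T_-\right\}.
\label{Oa}
\end{equation}

\medskip\noindent\emph{Class (b).}
Label the legs of a triangle by $i=0,1,2$, with momenta of lengths $p,k,l$ and bubbles
$B_i$. Expanding the matter determinants to third order gives the scalar vertices
\begin{gather*}
\Gamma_{www}=2T,\qquad \Gamma_{wws}=0,\qquad \Gamma_{w_iss}=-2B_i,\\
\Gamma_{sss}=4m\sum_iB_i-2m(8m^2+p^2+k^2+l^2)T .
\end{gather*}
On the diagonal modes $w_i=(z_i+2m)s_i$, and these vertices add up to $2eF$, where
\begin{equation}
e=z_0+z_1+z_2,\qquad
F=\left[\frac{z_0z_1z_2}e+m(e+4m)\right]T-\frac1e\sum_iz_iB_i .
\label{F}
\end{equation}

The vertices with $A_\mu$ and $\lambda$ are fixed by supersymmetry. To see this,
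describe superspace by two real spinors $\theta_r$ ($r=1,2$). We use the conventions of
\cite{GGRS}, in which $\int d^2\theta_r=\cD_r^2$ and $(\cD_r^2)^2=-p^2$. The field
strength obeys $\cD_1^2\Sigma=\cD_2^2\Sigma=D+\cdots$. The mode $z$ is thus a
superfield with $\cD_r^2\Sigma_z=z\Sigma_z$, and its propagator is
$G_z\prod_r(\cD_r^2+z)\delta_r$, where $\delta_r=\delta^2(\theta_r-\theta_r')$.

In any cubic vertex we can remove all derivatives $\cD_r$ from leg 0 by partial
integration. The spinor $\cD_{r\alpha}\Sigma_z$ satisfies a Dirac equation and has one
independent component, so each $\cD_r$ acts at most once on each remaining leg. Charge
conjugation ($\theta_2\to-\theta_2$) and fermion parity require an even number of each
$\cD_r$. For generic momenta a pair is proportional to
$\cD_r^\alpha\Sigma_{z_1}\cD_{r\alpha}\Sigma_{z_2}
=(\cD_r^2-z_1-z_2)(\Sigma_{z_1}\Sigma_{z_2})$, and a further partial integration
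replaces $\cD_r^2$ by $z_0$. The vertex is therefore a multiple of
$\int d^4\theta\,\Sigma_{z_0}\Sigma_{z_1}\Sigma_{z_2}$. The scalar part of this
expression is $e^2s_0s_1s_2$, so the multiple is $2F/e$.

In the loop we use
\[
(\cD_r^2+z_1)\delta_r\;(\cD_r^2+z_2)\delta_r=(\cD_r^2+z_1+z_2)\delta_r .
\]
For each $r$ this operator gives a factor $e$ on the external field, and the last
$\theta_r$ integral gives $2z_0$. The correction to the kernel $-2z_0K_{z_0}$ is then
$-\frac12\int_k\sum(2F/e)^2(2z_0e)^2G_{z_1}G_{z_2}$, or
\begin{equation}
\Omega^{(b)}_{z_0}=2\int_k\sum_{z_1,z_2}F^2\,G_{z_1}G_{z_2}.
\label{Ob}
\end{equation}

\section{Next-to-Next-to-Leading Order Corrections}

We first dispose of the contact terms. They do not enter (\ref{Ob}), where $p$, $k$ and
$l$ all exceed $\mu$. In (\ref{Oa}) the term (\ref{contact}) contributes at $k=\pm p$.
By (\ref{box}) the curly bracket there equals $-2(T_++T_-)$ for $z_1=z_0$ and zero for
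$z_1=-z_0$. Hence $\delta K_z=4Y/(p^2K_z)$, which shifts $G_z$ by
\[
\frac YN\,\frac2{p^2zK_z^3}.
\]
This is $Y/N$ times the expression that gave (\ref{gammap}). The contact terms thus
supply exactly the term $\gamma'Y/(Nm^2)$ in (\ref{Zeq}), and we drop both from now on.

For $j=cm$ and $\mu\ll p\ll\Lambda$ we expand
\begin{equation}
\Omega_{ip}=\frac1{8\pi^2p}\left(o_0+o_1\frac up+o_2\frac{u^2}{p^2}+\cdots\right).
\end{equation}
We write $\ell=\ln(p/\mu)$ and use units with $p=1$. The measure is
$\int_k=(4\pi^2)^{-1}\int kl\,dk\,dl$ over the region $|1-k|<l<1+k$.

\medskip\noindent\emph{Class (a).}
Define
\[
r=\sqrt{1+k^2},\quad \alpha=\min(1,k),\quad \sinh\varphi=\min(k,1/k),\quad
\chi=\ln\left|\frac{1+k}{1-k}\right| .
\]
Under the angular integral, $T_++T_-$ may be replaced by $2T_+$, and $X$ by the
principal value of $-4T_+/(l^2-r^2)$. Using (\ref{T}) and
$\mathrm P\!\int dl/(l^2-r^2)=-\varphi/r$ we obtain
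\begin{align}
\cX&\equiv8k\int l\,dl\,X
=\frac{4\varphi}r-u\frac{4\tau\chi}k
+8u^2\left(\frac\varphi{r^3}+\frac{\alpha^3}{k^2r^2}\right),\\
R&\equiv8k\int l\,dl\,(T_++T_--r^2X)\nonumber\\
&=4(\alpha-r\varphi)+u\tau\left(\frac{2r^2\chi}k-4\right)
-8u^2\left(\frac\varphi r+\frac{\alpha^3}{3k^2}\right).
\end{align}
Equation (\ref{Oa}) becomes
\begin{equation}
8\pi^2\Omega^{(a)}=\int_\mu^\infty\frac{dk}k\sum_ha_h
\left(1+\frac{2h\zeta_hu}k+\frac{b_hu^2}{k^2}\right)
\left[R+2u\cX-hk(1-2u)\cX\right].
\end{equation}
Let $R_i$ and $\cX_i$ be the coefficients of $u^i$, and let
$[y]_n=\int_\mu^\infty dk\,k^{n-1}y(k)$. We map $k>1$ to the unit interval by
$k\to1/k$, and use
$\int_0^{\varphi_0}\varphi\,d\varphi/\sinh\varphi=\pi^2/8-\varphi_0^2/2$ for
$\sinh\varphi_0=1$. The required moments are
\begin{equation}
\begin{aligned}
&[R_0]_0=[R_0]_{-1}=4-\tfrac{\pi^2}2, &&[R_0]_{-2}=1-\tfrac{\pi^2}4, &&[R_2]_0=-4-\pi^2,\\
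&[R_1]_0=8\tau, &&[R_1]_{-1}=\pi^2\tau,\\
&[\cX_0]_1=[\cX_0]_0=\tfrac{\pi^2}2, &&[\cX_0]_{-1}=4\ell, &&[\cX_2]_1=8,\\
&[\cX_1]_1=-2\pi^2\tau, &&[\cX_1]_0=-8\tau(\ell+1).
\end{aligned}
\end{equation}
The sums over $h$ are done with $2\tau a_h=h(\zeta_h-1)$. In terms of
$\zeta_n^\pm=\zeta^n\pm\zeta^{-n}$ they give
\begin{align}
o_0^{(a)}&=4+2\zeta_1^+-\pi^2a,\nonumber\\
o_1^{(a)}&=8\zeta_1^-+4\zeta_2^-+\pi^2(\zeta_1^+-1-\zeta^2),\nonumber\\
o_2^{(a)}&=-(8\zeta_1^--12\zeta_2^-+8\zeta_3^-)\,\ell
-2-2\zeta_1^++\zeta_2^++2\zeta_3^+-20\zeta_1^-+8\zeta_2^-\nonumber\\
&\quad+\frac{\pi^2}4\left(10-10\zeta_1^++7\zeta_2^+-2\zeta_3^+\right).
\label{oa}
\end{align}

\medskip\noindent\emph{Class (b).}
Put $z_i=ix_i$, and let $h_i$ be the sign of $x_i$. Denote the three elementary
symmetric functions of the $x_i$ by $E=\sum x_i$, $S=\sum_{i<i'}x_ix_{i'}$ and
$P=x_0x_1x_2$, and let $\varepsilon=h_0h_1h_2$. Then $H=E(4ES-E^3-8P)$, and (\ref{F})
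gives
\begin{equation}
8F=-\frac{\varepsilon+\sum h_i}E+u(\varepsilon+\tau)\frac EP
-u^2\frac E{P^2}\left[\varepsilon\left(2S-\frac{E^2}2\right)+\tau(E^2-2S)\right].
\end{equation}
The first term vanishes unless the three signs agree. We insert this and (\ref{Gexp})
into (\ref{Ob}) with $h_0=1$. From here on $E=1+k+l$ and $S=k+l+kl$. We find
\begin{align}
8\pi^2\Omega^{(b)}=\int_{k,l>\mu}\!\!dk\,dl\,\biggl\{&\frac{16a^2}{E^2}
+u\left[\frac{32a^2\zeta(k+l)}{klE^2}-\frac{8a\zeta}{kl}\right]\nonumber\\
&+u^2\frac{16a^2}{E^2}\left(\frac b{k^2}+\frac b{l^2}+\frac{4\zeta^2}{kl}\right)
+u^2\frac{W}{k^2l^2}\biggr\},
\end{align}
where
\[
W=(2\zeta^2-2\zeta-3)E^2+16aS-16a\zeta^2(k+l)
+\frac2\zeta\left[1+(k-l)^2\right]+(1-k-l)^2 .
\]
The last two terms of $W$ come from $h_1=-h_2$ and from $h_1=h_2=-1$, respectively.
With the measure $dk\,dl$ the integrals are
\begin{gather}
\int\frac1{E^2}=\frac12,\qquad \int\frac{k+l}{klE^2}=1,\qquad
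\int\frac1{kl}=\frac{\pi^2}2,\qquad \int\frac1{klE^2}=\frac{\pi^2}6-1,\nonumber\\
\int\frac1{k^2E^2}=\frac\ell2-\frac14,\qquad
\int\frac1{k^2}=\int\frac1{k^2l}=2\ell+2,\qquad \int\frac1{k^2l^2}=4\ell .
\end{gather}
They yield
\begin{align}
o_0^{(b)}&=2(1+\zeta)^2,\qquad
o_1^{(b)}=8\zeta(1+\zeta)^2-2\pi^2\zeta(1+\zeta),\nonumber\\
o_2^{(b)}&=8\left(2\zeta^4-\zeta^3+\zeta^2+\zeta-1+2\zeta^{-1}\right)\ell\nonumber\\
&\quad-24\zeta^4-76\zeta^3-28\zeta^2+4\zeta-12+8\zeta^{-1}\nonumber\\
&\quad+\frac{2\pi^2}3\left(4\zeta^4+8\zeta^3+7\zeta^2+3\zeta+3-3\zeta^{-1}\right).
\label{ob}
\end{align}

\medskip\noindent\emph{The exponent.}
In the sum of (\ref{oa}) and (\ref{ob}) the coefficient of $\ell$ factorizes as
$(b/a)\,2\re(ab)=\pi^2\gamma_1b/(2a)$. By (\ref{dG}), the coefficient of $u^2/p^3$ in
the corrected propagator $G_{ip}$ is therefore
\begin{equation}
4ab\left(1-\frac{\gamma_1}N\ell\right)-\frac{8a^2}{\pi^2N}U,\qquad
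U=o_2|_{\ell=0}+4\zeta o_1+(4\zeta^2+2b)o_0 .
\label{G2}
\end{equation}
Explicitly,
\begin{align}
\zeta U={}&32\zeta^5+70\zeta^4+101\zeta^3+6\zeta^2-30\zeta+18-7\zeta^{-1}+2\zeta^{-2}
\nonumber\\
&+\frac{\pi^2}{12}\left(32\zeta^5-158\zeta^4-19\zeta^3-54\zeta^2+78\zeta-54
+21\zeta^{-1}-6\zeta^{-2}\right).
\end{align}

All the integrals above converge in the UV and are at most logarithmic in the IR, so
the corrections to (\ref{G2}) vanish as powers of $\mu/p$ and $p/\Lambda$. The
logarithm comes from one soft line, and its coefficient is the same for all
$p<\Lambda$. The regions $p\sim\mu$ and $p\sim\Lambda$ in (\ref{sigma2}) thus add only
an $L$-independent constant of order $1/N^2$ to $Z$. We conclude that
\[
\frac{dZ}{dL}=-\frac{\gamma_1}N\left(1-\frac{\gamma_1}NL\right)
+\frac8{\pi^4N^2}\re(a^2U).
\]
Comparison with (\ref{Zeq}) gives $\gamma_2=-(8/\pi^4)\re(a^2U)$. Since
$a^2=\zeta(1+C)/2$, we arrive at
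\begin{align}
\gamma_2={}&-\frac{16}{\pi^4}(1+C)^2\left(128C^4+12C^3-71C^2-65C+20\right)\nonumber\\
&-\frac4{3\pi^2}(1+C)\left(128C^5-316C^4-179C^3+286C^2+79C-38\right).
\label{gamma2}
\end{align}
Without the Chern-Simons term $C=1$, and
\begin{equation}
\omega=1+\frac{16}{\pi^2N}-\frac{64(72-5\pi^2)}{3\pi^4N^2}+O(N^{-3})
\simeq1+\frac{1.621}N-\frac{4.961}{N^2}.
\label{omega}
\end{equation}

The calculation passes three checks. First, the term linear in $L$ in $dZ/dL$ is the
one that (\ref{Zeq}) requires, for every $\vartheta$. This was not imposed.

Second, the limit $\vartheta\to\infty$ is weakly coupled. There (\ref{gamma1}) and
(\ref{gamma2}) give $\gamma_1\to112/(\pi\vartheta)^2$ and
$\gamma_2\to256/(\pi\vartheta)^2$, that is,
\begin{equation}
\gamma\to\frac{7N+16}{\kappa^2}.
\label{weak}
\end{equation}
The operator $\int d^2\theta_1\Sigma^2$ has dimension $3+\gamma$, and by the constraint
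it is the quartic $\mathcal N=1$ superpotential. The two-loop $\beta$-function of its
coupling $\eta$ is \cite{AGK}
\[
64\pi^2\beta_\eta=3(N+2)\eta^3+\eta^2y-2(N+2)\eta y^2-(N+3)y^3,\qquad y\propto1/\kappa .
\]
At the $\mathcal N=2$ point $\eta=y$ its slope is $(7N+16)y^2/(64\pi^2)$. The ratio
$16/7$ does not depend on the normalization of $y$, and it agrees with (\ref{weak}).
This tests $\gamma_2$ itself. Had we ignored the term $\gamma'\xi^2$ in (\ref{rge}), we
would have found 19 in place of 16.

Third, the two-point function of $\Sigma$ at $m=0$ is determined by the partition
function on $S^3$ \cite{Jafferis,CDFKS}. Up to the choice of orientation, $pG_{ip}$ is
proportional to the variance of $x$ in the integral
\[
\int_{-i\infty}^{i\infty}dx\,e^{Nv(x)+tx},\qquad
v'(x)=\pi\left(\tfrac12+x\right)\tan\pi x-\tfrac{\pi^2}2\tau x .
\]
Here $t$ is imaginary and is fixed by $F$-maximization, which makes $\vev x$ real. The
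saddle point expansion gives $\vev x=4a\bar a/(\pi^2N)+\cdots$ and the variance
\[
-\frac{2a}{\pi^2N}\left[1-\frac1N\left(\frac{32a^3\bar a}{\pi^2}-2a^2\right)+\cdots\right].
\]
Our result is $pG_{ip}=4a[1-2ao_0/(\pi^2N)]$ with $o_0=16a^2\bar a-\pi^2a$. The two
agree for all $\vartheta$.

\section{Discussion}

The exponent $\gamma$ is visible even in the continuum model of \cite{ISY}, where
$\kappa=f=0$. In its symmetric phase, with mass $m>0$, define a physical running
coupling by $1+\delta(p)=pG(p)/\lim_{p\to\infty}pG(p)$. We use the operator product
expansion of $\sigma(x)\sigma(0)$, whose coefficients are, as usual, analytic in the
relevant coupling $1/g\propto m$. The identity contributes $m/|x|$ and a constant $m^2$,
and the latter has no Fourier transform at $p\ne0$. The operator $\sigma$ is excluded
by parity, and $\vev D=0$. Hence
\[
\delta=a_1\frac mp+a_2\left(\frac mp\right)^{2+\gamma}+\cdots .
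\]
At leading order (\ref{Gz}) with $j=-m/4\pi$ gives $a_1=4/\pi$ and $a_2=16/\pi^2-4$,
so that
\begin{equation}
p\frac{d\delta}{dp}=-\delta+\left[\frac{\pi^2}4-1+O(1/N)\right]\delta^{\,1+\omega}+\cdots .
\end{equation}
The linear term is exact, in agreement with (\ref{betag}). The next term is quadratic
only at $N=\infty$. Its power is corrected at both orders in (\ref{omega}), and no
analytic redefinition of the coupling can remove these corrections.

The sign of $\gamma$ decides whether $\mathcal N=2$ supersymmetry is restored in the IR
after a small perturbation by the nearly marginal $\mathcal N=1$ superpotential. By
(\ref{gamma1}), at large $N$ it is restored for $\vartheta^2<1/7$ and for
$\vartheta^2>1$, but not in between. At the two boundaries the new term decides:
\[
\gamma_2\big|_{\vartheta^2=1/7}=\frac{9065}{8\pi^4}-\frac{259}{3\pi^2}\simeq2.89,\qquad
\gamma_2\big|_{\vartheta^2=1}=\frac{152}{3\pi^2}-\frac{320}{\pi^4}\simeq1.85 .
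\]
Both values are positive, so the $1/N^2$ correction narrows the unstable interval from
both ends.

Our results are coefficients of the $1/N$ expansion, and we have not addressed its
convergence. The two corrections in (\ref{omega}) are of equal size near $N=3$, so the
smallest values of $N$ will require a resummation or a non-perturbative method.

\end{document}
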